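\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\udisk}{\mathbb{D}}
\newcommand{\sdisk}{\mathbb{G}}
\newcommand{\sball}{\Omega}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Mat}{\mathrm{Mat}_n}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\adj}{\operatorname{adj}}

\title{Bounded lifting to the spectral ball along interpolating sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30E05 (primary), and 30H05, 32Q56, 14E18 (secondary)}
\keywords{spectral ball, Nevanlinna--Pick, symmetrized polydisc, interpolating sequence, jet scheme, Hilbert scheme}

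\begin{document}

\begin{abstract}
We prove that the spectral Nevanlinna--Pick lifting problem along an interpolating sequence has a bounded solution if and only if it has uniformly bounded local solutions. This property characterizes interpolating sequences. For finitely many points we give a lifting formula that is valid for matrices of every size.
\end{abstract}

\maketitle

\section{Introduction}

Interpolation by matrix functions with a bound on the spectral radius is a model problem of robust control \cite{BFT}. The functions of interest there are bounded ones, while the domain in which they take values is unbounded.

\begin{definition}
Let $n\geq 2$. The \emph{spectral ball} $\sball_n\subset\Mat(\CC)$ consists of the $n\times n$ matrices whose eigenvalues lie in the unit disc $\udisk$. For $w\in\CC^n$ put
\[
\chi_w(\lambda)=\lambda^n+\sum_{j=1}^n(-1)^jw_j\lambda^{n-j},
\]
and define $\pi\colon\Mat(\CC)\to\CC^n$ by $\chi_{\pi(A)}(\lambda)=\det(\lambda I-A)$. The \emph{symmetrized polydisc} is the bounded domain $\sdisk_n=\pi(\sball_n)$.
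\end{definition}

The \emph{spectral Nevanlinna--Pick lifting problem} reads as follows.
\begin{quote}
Let $a_j\in\udisk$ be distinct, let $A_j\in\sball_n$, and let $f\colon\udisk\to\sdisk_n$ be holomorphic. Is there a holomorphic $F\colon\udisk\to\sball_n$ with $\pi\circ F=f$ and $F(a_j)=A_j$ for all $j$?
\end{quote}
A holomorphic $F$ with $\pi\circ F=f$ is called a \emph{lifting} of $f$. For finitely many cyclic matrices $A_j$, the conditions $f(a_j)=\pi(A_j)$ suffice, see Agler and Young \cite{AY} and Costara \cite{Cos}. For the general local problem, Nikolov, Thomas and Tran obtained the following answer, building on \cite{TT}.

\begin{proposition}[\cite{NTT}]\label{local}
Let $A\in\sball_n$ have the distinct eigenvalues $\lambda_i$, with algebraic multiplicities $n_i$. Let $d_{i,\ell}$ be the least number of Jordan blocks of $A$ with eigenvalue $\lambda_i$ whose sizes add up to at least $\ell$. Then $f$ has a lifting near $a\in\udisk$ with value $A$ at $a$ if and only if
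\begin{equation}\label{star}\tag{$\ast$}
\partial_\lambda^k\chi_{f(z)}(\lambda_i)=O\big((z-a)^{d_{i,n_i-k}}\big)\qquad\text{for all $i$ and } 0\leq k<n_i.
\end{equation}
\end{proposition}

Using Oka theory, Andrist \cite{And} showed that for finitely many points the local conditions \eqref{star} imply the existence of a global lifting. His method gives no control of its growth. Bounded liftings through finitely many matrices were constructed for $n\leq3$ by Nikolov, Pflug and Thomas \cite{NPT}. For $n\leq5$ they can be read off from a formula in \cite{NTT}, where it is also shown that this formula fails for $n\geq6$. Brudnyi \cite{Bru} has developed an Oka principle for $H^\infty$ with homogeneous targets; the present difficulty is that $\pi$ has singular fibres.

We prove the local-to-global principle in $H^\infty$, for all $n$ and for infinitely many points. Put $\varphi_a(w)=(w+a)/(1+\bar aw)$. A sequence $(a_j)$ is \emph{interpolating} if every bounded sequence is of the form $(h(a_j))$ with $h\in H^\infty$. By Carleson's theorem, this means that the $a_j$ are the zeros of a Blaschke product $B$ with
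\[
\delta(B):=\inf_j\,(1-|a_j|^2)|B'(a_j)|>0 .
\]
Finite sequences of distinct points are included.

\begin{theorem}\label{mainthm}
There is an integer $N$, depending only on $n$, such that for every interpolating sequence $(a_j)$, all $A_j\in\sball_n$ and every holomorphic $f\colon\udisk\to\sdisk_n$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is a bounded lifting $F\colon\udisk\to\sball_n$ of $f$ with $F(a_j)=A_j$ for all $j$.
\item[(b)] For some $r>0$, the maps $f\circ\varphi_{a_j}$ have uniformly bounded liftings $F_j$ on $\{|w|<r\}$ with $F_j(0)=A_j$.
\item[(c)] There are $M>0$ and matrix polynomials $G_j$ of degree less than $N$, bounded by $M$ on $\udisk$, with
\[
G_j(0)=A_j,\qquad \pi(G_j(w))=f(\varphi_{a_j}(w))+O(w^N).
\]
\end{enumerate}
If {\rm(c)} holds, $F$ can be chosen with $\|F\|_\infty$ bounded in terms of $n$, $M$ and $\delta(B)$ only. Conversely, a sequence of distinct points for which {\rm(b)} always implies {\rm(a)} is interpolating.
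\end{theorem}

Like \eqref{star}, condition (c) involves only a jet of fixed order of $f$ at each point. It cannot be replaced by \eqref{star}, see Remark \ref{notstar}. The bound on $F$ is new even for two points, since it stays uniform when the Jordan structure of the $A_j$ degenerates.

We deduce Theorem \ref{mainthm} from a stronger statement, in which the points may collide and derivatives may be prescribed. It is an analogue over $H^\infty$, for the map $\pi$, of Greenberg's approximation theorem \cite{Gre}. Congruences modulo a holomorphic function refer to its zeros, counted with multiplicity.

\begin{theorem}\label{hensel}
For every $m\geq1$ there is $N=N(n,m)$ with the following property. Let $B=B_1\cdots B_m$, where the $B_i$ are Blaschke products with $\delta(B_i)\geq\delta>0$. Let $f\colon\udisk\to\sdisk_n$ and $G\colon\udisk\to\Mat(\CC)$ be holomorphic, with $\|G\|_\infty\leq M$ and
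\[
\pi\circ G\equiv f \mod B^N .
\]
Then $f$ has a lifting $F$ on $\udisk$ with $F\equiv G \bmod B$ and $\|F\|_\infty\leq K(n,m,\delta,M)$.
\end{theorem}

In particular, finitely many jets of local liftings are always realized by a bounded global lifting. For finitely many values there is also a formula, which does for all $n$ what \cite{NTT} does for $n\leq5$. We write $C_w$ for the companion matrix of $\chi_w$, see \eqref{companion}.

\begin{theorem}\label{formula}
Given distinct $a_1,\dots,a_m\in\udisk$ and $A_1,\dots,A_m\in\sball_n$, there is a matrix polynomial $L$, invertible outside $\{a_1,\dots,a_m\}$, such that for every holomorphic $f\colon\udisk\to\sdisk_n$ satisfying \eqref{star} at each $(a_j,A_j)$ the map
\[
F=L^{-1}C_fL
\]
is a lifting of $f$ on $\udisk$ with $F(a_j)=A_j$. Thus $F$ is bounded and depends affinely on $f$, and it is rational, or continuous up to the boundary, whenever $f$ is.
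\end{theorem}

In Section \ref{examples} we show that the disc cannot be replaced by the bidisc, even if no bounds are required. Two questions remain open here. We do not determine the least $N$, and we do not know whether Theorem \ref{hensel} holds for arbitrary Blaschke products.

\section{Jet Schemes and Hilbert Schemes}

This section collects the algebraic geometry used in the proof. Identify $x=(x_0,\dots,x_{n-1})\in\CC^n$ with the polynomial $\sum x_k\lambda^k$. The companion matrix is multiplication by $\lambda$ modulo $\chi_w$:
\begin{equation}\label{companion}
C_wx=\lambda x-x_{n-1}\chi_w,\qquad \pi(C_w)=w .
\end{equation}
For a matrix $A$, let $\mathsf L(A)x$ be the last coordinate of the vector $\adj(\lambda I-A)x$. This is a polynomial in $\lambda$ of degree less than $n$, and its coefficient of $\lambda^{n-1}$ is $x_{n-1}$. So $\mathsf L(A)$ is an $n\times n$ matrix, and the identity $\adj(\lambda I-A)(\lambda I-A)=\chi_{\pi(A)}I$ gives
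\begin{equation}\label{intertwine}
C_{\pi(A)}\mathsf L(A)=\mathsf L(A)A .
\end{equation}
The polynomial $\kappa(A):=\det\mathsf L(A)$ is homogeneous. As $\mathsf L(C_0)=I$, it does not vanish identically on the nilpotent cone $\mathcal N=\pi^{-1}(0)$.

We need the following consequence of inversion of adjunction, due to Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY} and Ein and Musta\c{t}\u{a} \cite{EM}. It follows from \cite[Theorem 3.1 and Corollary 3.2]{EM} with $W=X\cap\{\kappa=0\}$ and $\tau=0$.

\begin{theorem}\label{adjunction}
Let $X\subset\CC^s$ be an irreducible normal complete intersection of codimension $r$. Let $\kappa$ be a polynomial not vanishing identically on $X$, and let $c>0$ be such that $(X,c\operatorname{div}\kappa)$ is log canonical. For $R\geq e\geq1$, the points of $(\CC[z]/z^R)^s$ at which the ideal of $X$ vanishes modulo $z^R$ and $\kappa$ vanishes modulo $z^e$ form a set of codimension at least $rR+ce$.
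\end{theorem}

The next lemma is a quantitative version of the irreducibility of the jet schemes of $\mathcal N$, proved by Eisenbud and Frenkel in the appendix to \cite{Mus}.

\begin{lemma}\label{jets}
There is $c_n>0$ such that for all $R\geq e\geq1$ and $w\in(\CC[z]/z^R)^n$,
\[
\dim\{G\in\Mat(\CC[z]/z^R):\pi(G)=w,\ \kappa(G)\equiv0 \bmod z^e\}\leq(n^2-n)R-c_ne .
\]
\end{lemma}

\begin{proof}
The cone $\mathcal N$ is an irreducible normal complete intersection whose ideal is generated by the components of $\pi$ \cite{Kos}. Its singularities are rational \cite{Hes}, hence canonical \cite[Corollary 5.24]{KM}. A log resolution then shows that $(\mathcal N,c_n\operatorname{div}\kappa)$ is log canonical for small $c_n>0$. Theorem \ref{adjunction} settles the case $w=0$. For general $w$, the defining equations have as their parts of top degree the equations for $w=0$. The points at infinity of our set therefore lie in the projectivization of the set for $w=0$, so its dimension is not larger.
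\end{proof}

Next we recall the correspondence between matrices and ideals on the spectral curve, cf.\ \cite{BNR}. Let $L$ be a holomorphic matrix on a disc such that $\det L$ has $d<\infty$ zeros, always counted with multiplicity. We call $L\hol^n\subset\hol^n$ a \emph{lattice} of colength $d$. For holomorphic $g$, the matrix $L^{-1}C_gL$ is holomorphic if and only if $C_g$ preserves this lattice. By \eqref{companion}, $L\hol^n+\chi_g\hol[\lambda]$ is then an ideal of colength $d$ in $\hol[\lambda]$. It defines a subscheme $Z$ of length $d$ of the curve
\[
Y_g=\{(z,\lambda):\chi_{g(z)}(\lambda)=0\},
\]
and $L\hol^n$ is the module $\Lambda_Z$ of polynomials of degree less than $n$ in $\lambda$ that vanish on $Z$. Conversely, if $Z\subset Y_g$, then $C_g$ preserves $\Lambda_Z$.

The Hilbert scheme $\Hilb^d(\CC^2)$ of subschemes of length $d$ is a manifold of dimension $2d$, and its support map to the symmetric product is proper \cite{Fog}. The subschemes supported at a given point form a set of dimension $d-1$ \cite{Bri,Iar}. Stratifying by the multiplicities of the support, we see that
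\begin{equation}\label{hilbdim}
\dim\{Z\in\Hilb^d(\CC^2):Z\subset Y_g\}\leq d ,
\end{equation}
whether or not $Y_g$ is reduced. This lets us move a lattice along with the curve.

\begin{lemma}\label{holder}
For every $e$ there are an integer $D\geq1$ and $t_0>0$, depending only on $n$ and $e$, with the following property. Let $f,g,L$ be holomorphic near $\overline\udisk$, with $f(\overline\udisk)\subset\sdisk_n$ and $|f-g|\leq t$ on $\overline\udisk$, where $0<t\leq t_0$. Suppose that $L^{-1}C_gL$ is holomorphic and that $\det L$ has $d\leq e$ zeros, all in $\{|z|\leq1/2\}$. Then there is $L'$, holomorphic near $\overline\udisk$, such that $L'^{-1}C_fL'$ is holomorphic, $\det L'$ has exactly $d$ zeros, all in $\{|z|\leq3/4\}$, and
\[
\|L'L^{-1}-I\|\leq t^{1/D}\quad\text{on }\partial\udisk .
\]
\end{lemma}

\begin{proof}
Otherwise there are data $f_\nu,g_\nu,L_\nu,t_\nu$, with $t_\nu\to0$ and a common $d\geq1$, for which the conclusion fails with $D=D_\nu\to\infty$. Let $Z_\nu\subset Y_{g_\nu}$ correspond to $L_\nu$. The $g_\nu$ and the supports of the $Z_\nu$ are bounded. So we may assume that $g_\nu\to g_\infty$ locally uniformly in $\udisk$ and that $Z_\nu\to Z_\infty\subset Y_{g_\infty}$.

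The algebra $\hol_{Z_\infty}$ is generated over $\CC[z]$ by $1,\lambda,\dots,\lambda^{n-1}$. Filtering by the degree in $\lambda$, we obtain a basis
\[
z^a\lambda^b,\qquad 0\leq b<n,\quad 0\leq a<d_b,\qquad\text{where }\textstyle\sum_b d_b=d.
\]
These monomials are a basis of $\hol_Z$ for all $Z$ in a neighbourhood $\mathcal U$ of $Z_\infty$. We take $\mathcal U$ so small that these $Z$ lie over $\{|z|<5/8\}$. Let $L_Z$ be the matrix polynomial whose $b$-th column is $z^{d_b}\lambda^b$ minus its expansion in this basis of $\hol_Z$. It depends holomorphically on $Z$, its columns lie in $\Lambda_Z$, and $\det L_Z$ is monic of degree $d$. Comparing colengths gives $L_Z\hol^n=\Lambda_Z$, and the zeros of $\det L_Z$ are the $z$-coordinates of $Z$.

Let $s(g,Z)\in\CC^d$ be the coordinate vector of $\chi_g|_Z$. It is holomorphic in $Z$ and affine in $g$. By Cauchy's formula it is continuous for the supremum norm of $g$ on $\{|z|\leq3/4\}$. By \eqref{hilbdim} there are coordinates $Z=(x,y)\in\CC^d\times\CC^d$ centred at $Z_\infty$, and $\varepsilon>0$, such that $y=0$ is the only zero of $s(g_\infty,0,\cdot)$ in $\{|y|\leq\varepsilon\}$. Let $\mu$ be its multiplicity. There is $\varepsilon'>0$ such that for $|x|<\varepsilon'$ and $\|g-g_\infty\|<2\varepsilon'$ the map $s(g,x,\cdot)$ has exactly $\mu$ zeros in this ball, and none on its boundary.

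Write $Z_\nu=(x_\nu,y_\nu)$ with $\nu$ large, and put
\[
g^\tau=g_\nu+\tau\varepsilon'(f_\nu-g_\nu)/t_\nu,\qquad\tau\in\udisk.
\]
The zeros $y_1(\tau),\dots,y_\mu(\tau)$ of $s(g^\tau,x_\nu,\cdot)$ form a branched covering of $\udisk$. For every linear form $\ell$ of norm one, $\prod_i\ell(y_i(\tau)-y_\nu)$ is thus holomorphic in $\tau$. It is bounded by $(2\varepsilon)^\mu$ and vanishes at $\tau=0$. We apply the Schwarz lemma at $\tau=t_\nu/\varepsilon'$, where $g^\tau=f_\nu$. Given $\mu$ vectors $v_i\in\CC^d$, one can choose $\ell$ with $|\ell(v_i)|\geq c(d,\mu)|v_i|$ for all $i$. Hence some $Z'_\nu\subset Y_{f_\nu}$ lies at distance $O(t_\nu^{1/\mu})$ from $Z_\nu$.

The matrix $L_{Z_\nu}^{-1}L_\nu$ is holomorphic and invertible. So $L'_\nu=L_{Z'_\nu}L_{Z_\nu}^{-1}L_\nu$ generates $\Lambda_{Z'_\nu}$, and $L'_\nu L_\nu^{-1}-I=O(t_\nu^{1/\mu})$ on $\partial\udisk$. This is a contradiction for large $\nu$.
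\end{proof}

\section{Proof}

A local lifting can be glued to the companion matrix with bounds if, on a circle around the interpolation point, it is conjugate to $C_f$ with bounds. A given local lifting may be arbitrarily close to non-cyclic matrices on every such circle. The main step is to replace it by a better one.

\begin{proposition}\label{key}
For every $m$ there are integers $N$ and $e$, depending only on $n$ and $m$, such that for every $M$ there is $K\geq4$ with the following property. Let $f\colon\udisk\to\sdisk_n$ and $G\colon\udisk\to\Mat(\CC)$ be holomorphic, with $\|G\|_\infty\leq M$. Let $p$ be a monic polynomial with $1\leq\deg p\leq m$ and all zeros in $\{|z|\leq1/K\}$, and let $\pi\circ G\equiv f \bmod p^N$. Then there are $r\in[2/K,1/2]$ and holomorphic matrices $F,L$ near $\{|z|\leq r\}$ such that
\begin{enumerate}
\item $C_fL=LF$ and $F\equiv G \bmod p$;
\item $\det L$ has at most $e$ zeros, all in $\{|z|\leq r/2\}$;
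\item $\|L\|\leq K$ and $\|L^{-1}\|\leq K$ on $\{|z|=r\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Increasing $N$, $e$ or $K$ weakens the statement, so we may assume that $\deg p=m$. Choose $e$ with $c_ne>m(n^2-n)$, take $D$ from Lemma \ref{holder}, and put
\[
\sigma=(m+2)e,\qquad N=D\sigma+1 .
\]
Suppose that for some $M$ there is a counterexample $f_\nu,G_\nu,p_\nu$ for each $K=\nu\geq4$. Then $p_\nu\to z^m$, and we may assume that $G_\nu\to G_\infty$ locally uniformly. We will obtain (1)--(3) along a subsequence, with a fixed $r$ and a fixed bound in (3). This is the desired contradiction.

\smallskip
\emph{Step 1: making $\kappa$ vanish to order less than $e$ in the limit.}
Let $\mathcal H$ be the space of matrix polynomials of degree less than $m(N-1)$. For $H\in\mathcal H$ and $\nu\leq\infty$, with $p_\infty=z^m$, let $\Phi_\nu(H)$ be the remainder of
\[
\big(\pi(G_\nu+p_\nu H)-\pi(G_\nu)\big)/p_\nu
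\]
on division by $p_\nu^{N-1}$. Then $\Phi_\nu\colon\mathcal H\to\CC^{nm(N-1)}$ is a polynomial map, $\Phi_\nu(0)=0$, and $\Phi_\nu\to\Phi_\infty$ locally uniformly. Consider the algebraic set
\[
\mathcal B=\{H\in\mathcal H:\Phi_\infty(H)=0,\ \kappa(G_\infty+z^mH)\equiv0 \bmod z^e\}.
\]
The map $H\mapsto G_\infty+z^mH \bmod z^{mN}$ is injective. So Lemma \ref{jets} gives
\[
\dim\mathcal B\leq(n^2-n)mN-c_ne<(n^2-n)m(N-1)=:s .
\]
Choose a linear subspace $W\subset\mathcal H$ of codimension $s-1$ that meets $\mathcal B$ in a finite set, and a sphere $S\subset W$ centred at $0$ that misses $\mathcal B$. Since $\dim W=nm(N-1)+1$, the set $W\cap\{\Phi_\nu=0\}$ contains an irreducible algebraic curve through $0$. Such a curve is connected and unbounded, so it meets $S$ in a point $H_\nu$. Along a subsequence $H_\nu\to H_\infty\in S$, and $\Phi_\infty(H_\infty)=0$ while $H_\infty\notin\mathcal B$.

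Now put $G'_\nu=G_\nu+p_\nu H_\nu$. Then
\[
G'_\nu\equiv G_\nu \bmod p_\nu,\qquad \pi\circ G'_\nu\equiv f_\nu \bmod p_\nu^N,
\]
and $\kappa(G'_\infty)$ vanishes at $0$ to some order $d<e$.

\smallskip
\emph{Step 2: correcting the lattice near each cluster of zeros.}
Fix $r\in(0,1/2)$ such that $\kappa(G'_\infty)$ has no zero in $\{0<|z|\leq r\}$. From now on $\nu$ is large and is omitted from the notation, and all implied constants are independent of $\nu$. Put $g=\pi\circ G'$ and $L_0=\mathsf L(G')$, so that $L_0^{-1}C_gL_0=G'$ by \eqref{intertwine}. In $\{|z|\leq r\}$ the function $\det L_0$ has exactly $d$ zeros, and they tend to $0$. The maximum principle on $\{|z|\leq1/2\}$ gives
\begin{equation}\label{error}
|f-g|=O(|p|^N).
\end{equation}

Let $\eta(\zeta)$ be the distance from $\zeta$ to the zeros of $p$. Label those zeros $\zeta$ of $\det L_0$ for which $\eta(\zeta)>0$. Passing to a subsequence, we may assume that their number is constant and that all ratios $|\zeta-\zeta'|/\eta(\zeta)$ converge in $[0,\infty]$. Since $\eta$ is $1$-Lipschitz, having limit $0$ is an equivalence relation. Choose a representative $\zeta_i$ of each class, and put $\eta_i=\eta(\zeta_i)$, so that $\eta_i\to0$. Fix $\theta\in(0,1/4)$ such that $4\theta$ is smaller than all the non-zero limits, and let
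\[
\Delta_i=\{|z-\zeta_i|\leq\theta\eta_i\}.
\]
The concentric discs $2\Delta_i$ are pairwise disjoint and contain no zero of $p$, and the class of $\zeta_i$ lies in $\frac12\Delta_i$.

On $\Delta_i$ we have $p=O(\eta_i)$, hence $f-g=O(\eta_i^N)$ by \eqref{error}. Lemma \ref{holder}, rescaled to $\Delta_i$, yields a holomorphic $L_i$ near $\Delta_i$ for which $L_i^{-1}C_fL_i$ is holomorphic and
\begin{equation}\label{close}
L_i-L_0=O(\eta_i^{N/D})\quad\text{on }\partial\Delta_i .
\end{equation}
Moreover, $\det L_i$ has as many zeros in $\Delta_i$ as $\det L_0$, and they lie in $\frac34\Delta_i$.

\smallskip
\emph{Step 3: combining the corrections.}
Let $q_i$ be the square of the monic polynomial having these zeros of $\det L_i$, and let $q=p^e\prod_iq_i$. Then $\deg q\leq\sigma$, and every zero of $q$ has distance at least $\theta\eta_i/4$ from $\partial\Delta_i$. Define
\[
E(z)=\sum_i\frac{q(z)}{q_i(z)}\cdot\frac1{2\pi\mathrm i}\int_{\partial\Delta_i}\frac{L_i(\xi)-L_0(\xi)}{q(\xi)}\,\frac{q_i(\xi)-q_i(z)}{\xi-z}\,d\xi .
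\]
By Hermite's interpolation formula, the matrix polynomial $E$ satisfies
\[
E\equiv L_i-L_0 \bmod q_i,\qquad E\equiv0 \bmod p^e .
\]
By \eqref{close}, $E=O(\sum_i\eta_i^{N/D-\sigma})$ on $\udisk$, and this tends to $0$. Hence $L:=L_0+E$ converges to $\mathsf L(G'_\infty)$. This gives (2) and (3), and $\det L$ has exactly $d$ zeros.

Near a zero $\zeta$ of $\det L_i$ we have $L=L_iU$ with $U$ holomorphic and $U(\zeta)=I$, because $(\det L_i)^2$ divides $L-L_i$ there. Near a zero of $p$ we have $L=L_0U$ with $U$ holomorphic and $U\equiv I \bmod p$, because $\det L_0$ vanishes to order at most $e-1$. These points already account for $d$ zeros of $\det L$, so there are no others.

It follows that $F:=L^{-1}C_fL$ is holomorphic away from the zeros of $p$. Near a zero of $p$, since $N\geq e$,
\[
F=U^{-1}\big(G'+L_0^{-1}(C_f-C_g)L_0\big)U
\]
is holomorphic too, and $F\equiv G'\equiv G \bmod p$. This proves (1).
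\end{proof}

For the global step, let $\beta(z,a)=|\varphi_a^{-1}(z)|$ be the pseudohyperbolic metric. We use three standard properties of a Blaschke product $B$ with $\delta(B)\geq\delta$ \cite[Chapters VI and VII]{Gar}. Its zeros are $\delta$-separated for $\beta$. Bounded values at its zeros can be interpolated in $H^\infty$, with a constant depending only on $\delta$. Finally,
\begin{equation}\label{carleson}
\sum_{B(a)=0}\big(1-\beta(z,a)^2\big)\leq K(\delta)\qquad\text{for all }z\in\udisk .
\end{equation}

\begin{lemma}\label{linear}
Let $B$ be as in Theorem \ref{hensel}. Let $D_j\subset\udisk$ be disjoint closed discs which together contain the zeros of $B$, with $|B|\geq c>0$ on each $\partial D_j$. Let $h_j$ be holomorphic near $D_j$, with $|h_j|\leq1$ on $D_j$. Then there is $h\in H^\infty$ with $h\equiv h_j \bmod B$ on each $D_j$, and with norm bounded in terms of $m,\delta,c$.
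\end{lemma}

\begin{proof}
Let $h^1\in H^\infty$ interpolate the $h_j$ at the zeros of $B_1$. The functions $(h_j-h^1)/B_1$ are uniformly bounded, by the maximum principle. By induction on $m$, some $h^2\in H^\infty$ interpolates them modulo $B_2\cdots B_m$. Take $h=h^1+B_1h^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hensel}]
Take $N,e,K$ from Proposition \ref{key}. Below, ``bounded'' means bounded in terms of $n,m,\delta,M$. Finite subproducts of the $B_i$ satisfy the same hypotheses, so by Montel's theorem we may assume that $B$ is finite.

We first group the zeros of $B$. Put $R_s=(\delta/4)(2K)^{-s}$. A $\beta$-disc of radius $R_0$ contains at most $m$ zeros. Hence for each zero $a$ there is $s(a)\in\{0,\dots,m-1\}$ such that no zero $a'$ satisfies $R_{s(a)+1}<\beta(a,a')<R_{s(a)}$. Go through the zeros in order of increasing $s(a)$, and keep $a$ unless $\beta(a,a')\leq R_{s(a')+1}$ for some $a'$ kept earlier. Call the kept points $b_j$, and put
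\[
\psi_j(w)=\varphi_{b_j}\big(R_{s(b_j)}w/2\big).
\]
If $b_i$ was kept before $b_j$, then $\beta(b_i,b_j)\geq R_{s(b_i)}\geq R_{s(b_j)}$. So the discs $\psi_j(\udisk)$ are disjoint. They contain all zeros of $B$, and $B\circ\psi_j$ has at most $m$ zeros in $\udisk$, all in $\{|w|\leq1/K\}$.

Apply Proposition \ref{key} to $f\circ\psi_j$ and $G\circ\psi_j$, and return to the variable $z$. We obtain radii $r_j$ and matrices $F_j,L_j$ near $D_j(1)$, where $D_j(t):=\psi_j(\{|w|\leq tr_j\})$. They satisfy $F_j=L_j^{-1}C_fL_j\equiv G \bmod B$. The zeros of $B$ and of $\det L_j$ in $D_j(1)$ lie in $D_j(1/2)$, and $L_j^{\pm1}$ are bounded on $\partial D_j(1)$.

Let $b$ be a Blaschke product with at most $\max(m,e)$ zeros in each $D_j(1/2)$ and no other zeros. We claim that
\begin{equation}\label{below}
1/|b|\ \text{ is bounded outside the interiors of the discs } D_j(3/4).
\end{equation}
Indeed, for such a point $z$ and a zero $\zeta\in D_j(1/2)$, we have $\beta(z,\zeta)\geq R_m/(4K)$ and $1-\beta(z,\zeta)^2\leq3(1-\beta(z,b_j)^2)$. The claim follows from \eqref{carleson} and the inequality $-\log x\leq(1-x)/x$.

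Consider the lattice on $\udisk$ that equals $L_j\hol^n$ on $D_j(1)$ and $\hol^n$ elsewhere. It is of the form $\Theta\hol^n$, where $\Theta$ is rational, holomorphic near $\overline\udisk$ and unitary on $\partial\udisk$. To see this, descend from $\hol^n$ in steps of colength one. Each step is effected by a Blaschke--Potapov factor $I-P+\varphi_a^{-1}P$, with $P$ an orthogonal projection of rank one. The lattice is preserved by $C_f$, so
\[
F^\circ=\Theta^{-1}C_f\Theta
\]
is a lifting of $f$ on $\udisk$. By the maximum principle, $\|F^\circ\|_\infty\leq\sup_{w\in\sdisk_n}\|C_w\|$.

The matrices $U_j=\Theta^{-1}L_j$ are holomorphic and invertible on $D_j(1)$, and $F_j=U_j^{-1}F^\circ U_j$. We have $\|\Theta\|\leq1$ and $\|\Theta^{-1}\|\leq1/|\det\Theta|$, and \eqref{below} applies to $\det\Theta$. Hence $U_j^{\pm1}$ are bounded on $\partial D_j(1)$, and so on $D_j(1)$. In the coordinate $w$, write
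\[
U_j(w)=U_j(0)\prod_{i=1}^{k}U_j\big(\tfrac{i-1}{k}w\big)^{-1}U_j\big(\tfrac ikw\big),
\]
with the factors ordered from left to right. By the Cauchy estimates, there is a bounded $k$, independent of $j$, such that each of these $k$ factors is within $1/2$ of $I$ on $D_j(3/4)$. By polar decomposition, $U_j(0)$ is a product of two exponentials of bounded matrices. Thus
\[
U_j=\exp X_{j,1}\cdots\exp X_{j,k+2}\quad\text{on }D_j(3/4),
\]
with bounded holomorphic $X_{j,i}$. By \eqref{below} for $b=B$ and Lemma \ref{linear}, there are bounded holomorphic $X_i$ on $\udisk$ with $X_i\equiv X_{j,i} \bmod B$ on each $D_j(3/4)$. Put $U=\exp X_1\cdots\exp X_{k+2}$. Then $F=U^{-1}F^\circ U$ is a bounded lifting of $f$, and $F\equiv F_j\equiv G \bmod B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $N=N(n,1)$. Clearly (a) implies (b), and (b) implies (c) by taking Taylor polynomials. Assume (c), and put $\delta=\delta(B)$. The discs $\{\beta(\cdot,a_j)\leq\delta/3\}$ are disjoint. On their boundaries $|B|\geq2\delta^2/9$, by the Schwarz--Pick lemma for $B(\varphi_{a_j}(w))/w$. Lemma \ref{linear}, applied to $B^N$, gives a holomorphic $G$ on $\udisk$ with $G\circ\varphi_{a_j}=G_j+O(w^N)$ for all $j$, and with norm bounded in terms of $n,M,\delta$. Then $\pi\circ G\equiv f \bmod B^N$, and Theorem \ref{hensel} gives (a) with the asserted bound.

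For the converse, let $(\gamma_j)$ be any bounded sequence. Take $f=0$ and $A_j=\gamma_jE_{12}$, where $E_{12}$ is the matrix unit. The constant maps $F_j=A_j$ satisfy (b). If $F$ is as in (a), its $(1,2)$ entry is a bounded function with value $\gamma_j$ at $a_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Consider first a single pair $(a,A)$, where we use the same scaling by powers of $z-a$ that underlies the local liftings of \cite{TT,NTT}. Let $(e_{i,k})$, $0\leq k<n_i$, be the basis of $\CC^n$ dual to the linear forms $x\mapsto x^{(k)}(\lambda_i)/k!$. Then $C_{\pi(A)}e_{i,k}=\lambda_ie_{i,k}+e_{i,k+1}$, with $e_{i,n_i}=0$. Let $L_a$ be the matrix with columns
\[
v_{i,k}=(z-a)^{d_{i,n_i-k}-1}e_{i,k}.
\]
For $k<n_i-1$ we get
\[
(C_{\pi(A)}-\lambda_i)v_{i,k}=(z-a)^{d_{i,n_i-k}-d_{i,n_i-k-1}}\,v_{i,k+1}.
\]
The exponent is $0$ or $1$, and the intervals on which $\ell\mapsto d_{i,\ell}$ is constant have as lengths the sizes of the Jordan blocks for $\lambda_i$. So $L_a^{-1}C_{\pi(A)}L_a$ is a polynomial whose value at $a$ is similar to $A$. After multiplying $L_a$ on the right by a constant matrix, this value is $A$.

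Condition \eqref{star} says precisely that $\chi_f-\chi_{\pi(A)}\in(z-a)L_a\hol^n$. By \eqref{companion},
\[
(C_f-C_{\pi(A)})x=x_{n-1}(\chi_{\pi(A)}-\chi_f).
\]
Hence $L_a^{-1}C_fL_a$ is holomorphic and has the value $A$ at $a$, for every $f$ satisfying \eqref{star}.

Now let the columns of $L_0$ be a basis of the free $\CC[z]$-module of those $x\in\CC[z]^n$ for which $L_{a_j}^{-1}x$ is regular at $a_j$ for all $j$. Then $L_0$ is invertible outside the $a_j$, and $U_j=L_0^{-1}L_{a_j}$ is regular and invertible at $a_j$. Choose $V\in\mathrm{SL}_n(\CC[z])$ such that each $V(a_j)$ is a scalar multiple of $U_j(a_j)$. For this, factor the required values into elementary matrices and use Lagrange interpolation. The matrix $L=L_0V$ does not depend on $f$. Near $a_j$ it equals $L_{a_j}U_j^{-1}V$, where $U_j^{-1}V$ is a non-zero scalar at $a_j$. Thus $L^{-1}C_fL$ is holomorphic and has the value $A_j$ at $a_j$. The last assertion holds because $L^{-1}$ is rational with poles only at the $a_j$.
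\end{proof}

\section{Examples}\label{examples}

\begin{remark}\label{notstar}
For infinite sequences, \eqref{star} and the boundedness of $(A_j)$ do not imply that there is a bounded lifting. Let $n=2$, let $B$ be the Blaschke product of an infinite interpolating sequence, and take $f=(0,B)$ and $A_j=E_{12}/j$. These matrices are cyclic and $f(a_j)=\pi(A_j)$, so \eqref{star} holds. A bounded lifting $F$ through the $A_j$ would have $\det F=B$. Then
\[
(1-|a_j|^2)|B'(a_j)|=(1-|a_j|^2)\,\big|\operatorname{tr}\big(\adj(A_j)F'(a_j)\big)\big|=O(1/j),
\]
which contradicts $\delta(B)>0$.
\end{remark}

Finally, we show that the passage from local to global liftings is special to one variable.

\begin{proposition}
On the bidisc $\{|x|<1/4,\ |y|<1/4\}$ define a map $f$ into $\sdisk_4$ by
\[
\chi_{f(x,y)}(\lambda)=(\lambda^2-x)^2-y^2\lambda.
\]
Prescribe the value $A_1=\left(\begin{smallmatrix}0&I_2\\0&0\end{smallmatrix}\right)$ at $(0,0)$ and the value $A_2=C_{f(1/8,0)}$ at $(1/8,0)$. Each of these values is taken by a lifting of $f$, but no lifting takes both.
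\end{proposition}

\begin{proof}
The lifting $C_f$ takes the value $A_2$. The square of the companion matrix of $s^4-ys-x$ is a lifting whose value at the origin is similar to $A_1$, so a constant conjugate of it takes the value $A_1$.

Let $F=(F_{ij})_{i,j=1,2}$, with $2\times2$ blocks, be any lifting with $F(0,0)=A_1$. Near the origin, conjugation by $\left(\begin{smallmatrix}I&0\\F_{11}&F_{12}\end{smallmatrix}\right)$ brings it to the form $\left(\begin{smallmatrix}0&I\\P&Q\end{smallmatrix}\right)$, with $P(0,0)=Q(0,0)=0$. In the coordinates $(u,y,\lambda)$, where $u=\lambda^2-x$, the matrix $R=\lambda^2I-\lambda Q-P$ has determinant $u^2-y^2\lambda$. Expand
\[
R=R_0(\lambda)+uR_1(\lambda)+yR_2(\lambda)+O(|u|^2+|y|^2).
\]
Here $R_0=\lambda^2I-\lambda Q(\lambda^2,0)-P(\lambda^2,0)=O(\lambda^2)$. Let $\langle\cdot,\cdot\rangle$ be the non-degenerate symmetric form on $2\times2$ matrices with $\langle X,X\rangle=\det X$. Comparing coefficients shows that $R_0$ is orthogonal to $R_0$, $R_1$ and $R_2$, and that modulo $\lambda^2$
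\[
\langle R_1,R_1\rangle\equiv1,\qquad\langle R_1,R_2\rangle\equiv0,\qquad\langle R_2,R_2\rangle\equiv-\lambda .
\]
So over $\CC((\lambda))$ the plane spanned by $R_1$ and $R_2$ is non-degenerate, and its discriminant is not a square. If $R_0\neq0$, the orthogonal complement of this plane is isotropic, hence hyperbolic, and its discriminant is a square. This is impossible, since the whole form is defined over $\CC$ and has square discriminant.

Therefore $R_0=0$, which means that $Q(x,0)=0$ and $P(x,0)=xI$. Thus $F(x,0)^2=xI$ for small $x$, and so for all $x$. The cyclic $4\times4$ matrix $A_2$ satisfies no quadratic equation, so $F(1/8,0)\neq A_2$.
\end{proof}

\end{document}
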